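\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\def\R{\mathbb R}
\def\Sp{\mathbb S^{n-1}}
\def\F{\mathcal F}
\def\Q{\mathcal Q}
\def\G{\mathcal G}
\def\a{\alpha}
\def\b{\beta}
\def\k{\kappa}
\def\t{\theta}
\def\p{\partial}
\def\la{\langle}
\def\ra{\rangle}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title[Sharp convexity estimates of level sets]{Sharp convexity estimates for level sets of quasiconcave solutions in convex rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the smallest principal curvature $\k$ of the level surfaces of quasiconcave solutions to $F(D^2u,Du,u,x)=0$ in convex rings, under the structural condition of Bianchini--Longinetti--Salani. We determine $\k$ at every point up to a constant factor, strengthening an estimate of Guan and Xu. For two classes of fully nonlinear operators we obtain lower bounds that do not involve the solution. For a quasilinear class, which includes the mean curvature operator and the $p$-Laplacian with $p\le n$, we prove $1/\k\le 2/\k^0+1/\k^1$, where $\k^0,\k^1$ are the least curvatures of the outer and inner boundaries. This bound is optimal for the class. The minimum principle for $\k$, known for harmonic functions in dimensions two and three, fails in all higher dimensions.
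\end{abstract}
\maketitle

\section{Introduction}

The convexity of a domain is often reflected in the level sets of solutions to elliptic equations. Let $\Omega=\Omega_0\setminus\overline\Omega_1$ be a convex ring in $\R^n$, $n\ge2$, that is, $\Omega_1\subset\subset\Omega_0$ are bounded, open and convex. A solution of
\begin{equation}\label{eq}
F(D^2u,Du,u,x)=0\ \text{ in }\Omega,\qquad u|_{\p\Omega_0}=0,\quad u|_{\p\Omega_1}=1,
\end{equation}
is \emph{quasiconcave} if the sets $\{u\ge c\}\cup\Omega_1$ are convex. The study of this property goes back to Gabriel \cite{Ga}, Lewis \cite{Le}, Caffarelli--Spruck \cite{CS} and Korevaar \cite{Ko}. Bianchini--Longinetti--Salani \cite{BLS} established it for proper operators that satisfy a comparison principle and a structural condition recalled below. Constant rank theorems for the level surfaces were proved in \cite{BGMX,GX}.

This paper asks how convex the level surfaces are. Let $\k(x)$ be the smallest principal curvature of the level surface through $x$, and set
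\[\Sigma^c=\{x\in\overline\Omega: u(x)=c\},\qquad \k^c=\min_{\Sigma^c}\k .\]
For harmonic functions, $\k$ attains its minimum on $\p\Omega$ when $n=2$ \cite{OS} and when $n=3$ \cite{CMY,MYY}. In every dimension, Chang--Ma--Yang \cite{CMY} showed that $|Du|\k$ does so; Weinkove \cite{W} gave another proof. Related estimates for $p$-harmonic functions are in \cite{JMO,MOZ,H}. For $n\ge4$, the earlier bounds for $\k$ known to us all involve derivatives of the solution.

\medskip
We write $F=F(M,P,u,x)$ and $F^{\a\b}=\p F/\p M_{\a\b}$.

\begin{definition}
For $P\ne0$ and a symmetric matrix $M$ that is negative definite on $P^\perp$, let
\[\mathbf B(M,P)=\begin{pmatrix}M/|P|&P\\P^T&0\end{pmatrix}^{-1}.\]
We say that $F$ satisfies the \emph{structural condition} if, whenever $P/|P|$ and $u$ are fixed, the set $\Gamma_F=\{(\mathbf B(M,P),x):F(M,P,u,x)\ge0\}$ is locally convex.
\end{definition}

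The following assumptions are in force throughout. The function $u\in C^3(\overline\Omega)$ is a quasiconcave solution of \eqref{eq}. The operator $F$ satisfies the structural condition and is $C^2$ near the set $\{(D^2u,Du,u,x):x\in\overline\Omega\}$, over which $\|F\|_{C^2}$ is taken. Finally,
\[(F^{\a\b})\ge\lambda I>0,\qquad |Du|\ge d_0>0\qquad\text{in }\overline\Omega .\]
A constant is \emph{universal} if it depends only on $n,\lambda,d_0,\|F\|_{C^2}$ and $\|u\|_{C^3}$. We put $\ell=\operatorname{diam}\Omega_0$ and $\nu=-Du/|Du|$.

In this generality, Guan and Xu \cite{GX} proved for $u\in C^{3,1}$ that
\begin{equation}\label{GX}
\k^c\ge\min\Big\{\k^0e^{Ac},\ \k^1e^{A(c-1)},\ \frac{\lambda e^{A(c-1)}}{100\varpi}\Big\}.
\end{equation}
Here $A$ is universal and $\varpi$ measures the second derivatives of $F$ in $M$. This bound is void as soon as $\k$ vanishes at one boundary point. Our first result removes the third term and gives the size of $\k$ everywhere.

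\begin{theorem}\label{th1}
There are universal constants $A$ and $C$ such that
\begin{equation}\label{exp}
\k^c\ge\min\{\k^0e^{Ac},\ \k^1e^{A(c-1)}\},\qquad 0\le c\le1,
\end{equation}
and such that, for every $x\in\Omega$ and every point $x^*\in\p\Omega$ nearest to $x$,
\begin{equation}\label{two}
e^{-C\ell}\big(\k(x^*)+|x-x^*|\big)\le\k(x)\le\k(x^*)+C|x-x^*|.
\end{equation}
In particular $\k^c\ge e^{-C\ell}c(1-c)$, even when $\k^0=\k^1=0$.
\end{theorem}

The constants in \eqref{GX}--\eqref{two} depend on $u$. One would prefer a bound in terms of the ring and the operator alone. To this end, place the origin in $\Omega_1$ and let $h=\la x,\nu\ra>0$ be the support function of the level surfaces.

\begin{theorem}\label{th2}
Assume $\k^0,\k^1>0$.

{\rm(a)} Let $F=F(M,P,u)$ be $O(n)$-invariant, and let $\Gamma_F$ be convex in $\mathbf B$. If $2F^{\a\b}u_{\a\b}+F^{P_\a}u_\a\ge0$ in $\Omega$, then $h\k$ attains its minimum on $\p\Omega$. If $F_u\le0$ in $\Omega$, then $(\k^{-1}-h)|Du|$ attains its maximum on $\p\Omega$. In either case the extremum is also attained in $\Omega$ only if the level surfaces are spheres about the origin.

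{\rm(b)} Let the equation be $\G(D^2u,\nu)=f(u)\ge0$, where $\G(M,\t)$ is concave and positively homogeneous of degree one in $M$. Suppose that $\G_M\ge\lambda I$ and $\|\G_M(M,\cdot)\|_{C^2(\Sp)}\le\lambda^{-1}$ for all $M\neq0$. Then $h^N\k$ attains its minimum on $\p\Omega$, for some $N=N(n,\lambda)$.
\end{theorem}

If $\rho$ is the inradius of $\Omega_1$, it follows that
\begin{equation}\label{rho}
\k^c\ge(\rho/\ell)^N\min\{\k^0,\k^1\}
\end{equation}
in case (b), and with $N=1$ in the first case of (a). The latter includes $\Delta_pu=f(u)\ge0$ for all $p>1$.

For many quasilinear equations $\rho/\ell$ can be eliminated too, and the best bound can be found. With $w=1/|Du|$, consider
\begin{equation}\label{ql}
w^3u_{\nu\nu}+w\,\psi(w)^2(\Delta u-u_{\nu\nu})=G(w,u),
\end{equation}
where $\psi>0$ and $G$ are $C^2$ and
\begin{equation}\label{qlc}
\psi''\ge0,\qquad G_{ww}\ge0,\qquad (n-1)(\psi^2)''\ge2 .
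\end{equation}
For $f\ge0$ this class contains the equations
\[\Delta_pu=f(u)\quad(1<p\le n),\qquad \operatorname{div}\frac{Du}{\sqrt{1+|Du|^2}}=f(u).\]
In the first, $\psi^2=w^2/(p-1)$ and $G=fw^{p+1}/(p-1)$. In the second, $\psi^2=1+w^2$ and $G=f(1+w^2)^{3/2}$. Let $z(x)=x-\nu(x)/\k(x)$ be the farthest center of curvature at $x$.

\begin{theorem}\label{th3}
Let $u$ solve \eqref{ql} with \eqref{qlc}, and assume $\k^0,\k^1>0$. Then $z(\Omega)$ lies in the convex hull of $\p\Omega\cup z(\p\Omega)$. Consequently,
\begin{equation}\label{sharp}
\frac1{\k^c}\le\frac2{\k^0}+\frac1{\k^1},\qquad\text{and so}\qquad \k^c\ge\frac13\min\{\k^0,\k^1\},\qquad 0\le c\le1 .
\end{equation}
\end{theorem}

\begin{theorem}\label{th4}
{\rm(a)} Let $n\ge2$ and $R_0,R_1,\varepsilon>0$. There are a smooth convex ring with $\k^0=1/R_0$, $\k^1=1/R_1$ and a number $k$ such that the solution of $\Delta u=k^2u$ has $1/\k^c>2R_0+R_1-\varepsilon$ for some $c$.

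{\rm(b)} For every $n\ge4$ there is an analytic convex ring whose harmonic potential satisfies $\k^{1/2}<\min\{\k^0,\k^1\}$.
\end{theorem}

Thus \eqref{sharp} is optimal in its class, in every dimension and for all values of $\k^0$ and $\k^1$. Some questions are not settled here. For operators outside Theorems \ref{th2} and \ref{th3}, our constants still depend on $\|u\|_{C^3}$. We do not know whether $\rho/\ell$ can always be removed from \eqref{rho}. For harmonic functions with $n\ge4$, we only know that the best constant in place of $\frac13$ lies in $[\frac13,1)$.

Theorem \ref{th1} rests on a differential inequality for $\k$ itself. Its closest antecedents are the weak Harnack inequality of Sz\'ekelyhidi--Weinkove \cite{SW} for Hessian eigenvalues and the viscosity proofs of constant rank theorems in \cite{BIS,OY}. The other results use the support function of the level sets, as in \cite{LS,BLS}.

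Section 2 expresses the structural condition in two coordinate systems. Section 3 contains the computations for the test functions. The theorems are proved in Section 4.

\section{Structural conditions}

Unless stated otherwise, Latin indices run from $1$ to $n-1$ and Greek indices from $1$ to $n$.

Since $F\in C^2$, elliptic regularity gives $u\in W^{4,q}_{\rm loc}$ for all $q<\infty$. Whenever we apply the linearized operator to a test function, the twice differentiated equation eliminates the fourth derivatives. The result therefore agrees almost everywhere with a continuous function. By Bony's maximum principle \cite{Bo}, this function has the usual sign at an interior extremum of the test function. Hence we may compute as if $u\in C^4$.

\subsection{Level surfaces as graphs}
Fix $x_0\in\Omega$ and choose coordinates with $x_0=0$ and $Du(0)=|Du(0)|e_n$. Define $g$ by $u(x',g(x',t))=t$. Then $g$ is convex in $x'$. In derivatives of $g$, the index $n$ refers to $t$. With $S=D^2g$, $\xi=D_{x'}g$, $q=g_t$ and $J=\p(x',t)/\p x$, we have
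\[Du=q^{-1}(-\xi,1),\qquad D^2u=-q^{-1}J^TSJ,\]
and $J$ depends only on $\xi$ and $q$. Let $\F(S,\xi,q,x,t)$ denote $-F$ in these variables, so that $g$ solves $\F=0$ with $x=(x',g)$. The matrix
\begin{equation}\label{Fab}
(\F^{\a\b})=(\p\F/\p S_{\a\b})=q^{-1}J(F^{\a\b})J^T
\end{equation}
has universal upper and positive lower bounds at $x_0$. When $\xi=0$ we have $J=\operatorname{diag}(I,1/q)$, and block inversion gives, for $a>0$,
\begin{equation}\label{B}
S=\begin{pmatrix}a&m\\m^T&\chi\end{pmatrix},\qquad
\mathbf B=\begin{pmatrix}-a^{-1}&0&-a^{-1}m\\0&0&q\\-m^Ta^{-1}&q&\chi-m^Ta^{-1}m\end{pmatrix}.
\end{equation}
At $x_0$, $a$ is the second fundamental form. We arrange that $a=\operatorname{diag}(\mu_i)$ with $\k=\mu_1\le\dots\le\mu_{n-1}$.

\begin{lemma}\label{lemS}
Suppose $\mu_1>0$. If $V=(X,0,\sigma,Z)$ is a variation of $(S,\xi,q,x)$ with $D\F(V)=0$, then
\[D^2\F(V,V)+2\sum_{k=1}^{n-1}\mu_k^{-1}\F^{\a\b}X_{k\a}X_{k\b}\ge0 .\]
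\end{lemma}

\begin{proof}
Fix $\xi=0$ and $t$. Move $(\mathbf B,x)$ along the line for which $(S,\xi,q,x)$ has initial velocity $V$. By \eqref{B}, the quantities $q$, $a^{-1}$, $a^{-1}m$ and $\chi-m^Ta^{-1}m$ are affine along this line. Hence
\[a''=2a'a^{-1}a',\qquad m''=2a'a^{-1}m',\qquad \chi''=2m'^Ta^{-1}m',\]
that is, $S''_{\a\b}=2\sum_k X_{k\a}X_{k\b}/\mu_k$. So the expression in the lemma is the second derivative of $\F$ along the line. It is nonnegative, because the line is tangent to the smooth boundary of the locally convex set $\{\F\le0\}$.
\end{proof}

The term $k=1$ blows up as $\k\to0$. The next lemma lets us delete it at a cost that does not depend on the other curvatures, however small they are. It resembles Stewart's bound for scaled projections \cite{St}. Write $X_k$ for the $k$-th row of $X$, and set
\[I(X)=\sum_{k=2}^{n-1}\mu_k^{-1}\F^{\a\b}X_{k\a}X_{k\b}.\]

\begin{lemma}\label{lemP}
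Suppose $\mu_1>0$. For each symmetric $X$ there is a symmetric $\widetilde X$ with $\widetilde X_1=0$, $I(\widetilde X)\le I(X)$ and $|X-\widetilde X|\le C|X_1|$, where $C$ is universal.
\end{lemma}

\begin{proof}
Let $Y$ minimize $I$ among symmetric matrices with $Y_1=X_1$ and $Y_{nn}=0$, and put $\widetilde X=X-Y$. The form $I$ does not involve the $nn$ entry, so $Y$ is $I$-orthogonal to every symmetric matrix with vanishing first row. Thus $I(X)=I(\widetilde X)+I(Y)\ge I(\widetilde X)$.

We bound the rows of $Y$ by induction. Let $2\le k\le n-1$ and suppose $|Y_j|\le K$ for $j<k$. Replace the entries $Y_{\a\b}$ with $\a,\b\ge k$ by zero. This leaves the rows $j<k$ unchanged, and the remaining rows now have norm at most $\sqrt nK$. By minimality and the ordering of the $\mu_j$,
\[\mu_k^{-1}|Y_k|^2\le C\sum_{j\ge k}\mu_j^{-1}K^2\le Cn\,\mu_k^{-1}K^2 .\]
Hence $|Y_k|\le CK$. The last row is controlled by symmetry.
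\end{proof}

\subsection{The support function}
Now suppose that $\k>0$ in $\Omega$ and that $F$ does not depend on $x$. Then $\t=\nu$ and $s=1-u$ identify $\Omega$ with $\Sp\times(0,1)$. Let $\nabla$ be the connection of $\Sp$, and set
\[b=\nabla^2h+hI,\qquad w=h_s=1/|Du|,\qquad y=\nabla w .\]
The eigenvalues $b_i=1/\mu_i$ of $b$ are the principal radii. The largest is $r=1/\k$. We have
\[x=h\t+\nabla h,\qquad dx=b\,d\t+(w\t+y)\,ds,\qquad Du=-\t/w.\]
Differentiating the last relation gives, for $\zeta\in\R^n$ with tangential part $\zeta^\top$,
\begin{equation}\label{hess}
w^3D^2u(\zeta,\zeta)=h_{ss}\la\zeta,\t\ra^2-b^{-1}(E\zeta,E\zeta),\qquad E\zeta=w\zeta^\top-\la\zeta,\t\ra y .
\end{equation}
Comparing with \eqref{B}, we find that the blocks of $\mathbf B$ are $-b$, $-y$, $w$ and $-h_{ss}$. By ellipticity, the equation can be solved locally as
\begin{equation}\label{Phi}
h_{ss}=\Phi(b,y,w,\t,s),
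\end{equation}
and $F\ge0$ means $h_{ss}\ge\Phi$. The structural condition thus says that $\Phi$ is locally convex in $(b,y,w)$.

Let $\Phi^{ij},\Phi^i,\Phi^w$ be the derivatives of $\Phi$ in $b_{ij},y_i,w$, and define
\[L_0\phi=\phi_{ss}-\Phi^{ij}\phi_{ij}-\Phi^i\phi_{is}-\Phi^w\phi_s,\qquad T=-\sum_i\Phi^{ii},\qquad L=L_0+T.\]
Then $L$ is the linearization of \eqref{Phi}. It is elliptic by \eqref{hess}, so $(\Phi^{ij})<0$ and $T>0$. We denote its principal symbol by $\la\cdot,\cdot\ra_L$.

We will use the following identity, valid along any curve on which $b$ is affine:
\begin{equation}\label{quad}
\big(b^{-1}(V,V)\big)''=2b^{-1}(U,U)+2b^{-1}(V,V''),\qquad U=V'-b'b^{-1}V .
\end{equation}
It shows that $w^3D^2u$ is a concave matrix function of $(b,y,w,h_{ss})$. Therefore the operators in Theorem \ref{th2}(b) automatically satisfy the structural condition. So does \eqref{ql} under \eqref{qlc}, because it reads
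\begin{equation}\label{Phiq}
h_{ss}=b^{-1}(y,y)+\psi(w)^2\tr b^{-1}+G(w,1-s).
\end{equation}

\section{The test functions}

We begin with the general operator.

\begin{proposition}\label{prop1}
There is a universal $C_0$ with the following property. If $\varphi\in C^2$, if $\k-\varphi$ has a local minimum at $x_0\in\Omega$, and if $D\varphi(x_0)\ne0$, then
\[F^{\a\b}\varphi_{\a\b}\le C_0(\k+|D\varphi|)\quad\text{at }x_0 .\]
\end{proposition}

\begin{proof}
Use the coordinates of Section 2.1, and let $\tilde\varphi(x',t)=\varphi(x',g(x',t))$. For $e\in\R^{n-1}$ with $|e|\ge1$,
\begin{equation}\label{up}
0\le\k\le\frac{g_{ij}e^ie^j}{\sqrt{1+|\xi|^2}\,(|e|^2+\la\xi,e\ra^2)}\le g_{ij}e^ie^j .
\end{equation}
If $\k(x_0)=0$, both $g_{11}$ and $g_{11}-\tilde\varphi$ would have a local minimum at $x_0$, forcing $D\varphi(x_0)=0$. So $\mu_1>0$.

Let $X_{\a\b}=g_{1\a\b}$ at $x_0$. Take $e^1=1$, and for $k\ge2$ let $e^k$ be the affine function of $(x',t)$ that vanishes at $x_0$ and has $\p_\a e^k=-X_{k\a}/\mu_k$. For $\Psi=g_{ij}e^ie^j$ we find at $x_0$
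\[\Psi=\k,\qquad\Psi_\a=X_{1\a},\qquad \F^{\a\b}\Psi_{\a\b}=\F^{\a\b}g_{11\a\b}-2I(X).\]
By \eqref{up}, $\Psi-\tilde\varphi$ has a local minimum there. In particular $|X_1|\le C|D\varphi|$.

Differentiate $\F=0$ twice in $x_1$. With $W=(X,\k e_1,g_{1n},e_1)$ we obtain $D\F(W)=0$ and
\[\F^{\a\b}g_{11\a\b}=-D^2\F(W,W)-\F^{\xi_k}X_{1k}-\F^qX_{1n}-\F^{x_n}\k .\]
Take $\widetilde X$ from Lemma \ref{lemP} and put $\widetilde W=(\widetilde X,0,g_{1n},e_1)$. After changing $\widetilde X_{nn}$ by $O(\k+|X_1|)$, which does not affect $I(\widetilde X)$, we have $D\F(\widetilde W)=0$. Moreover $|W|\le C$ and $|W-\widetilde W|\le C(\k+|X_1|)\le C$. Since $\widetilde X_1=0$, Lemma \ref{lemS} gives
\begin{align*}
\F^{\a\b}\tilde\varphi_{\a\b}\le\F^{\a\b}\Psi_{\a\b}&\le-D^2\F(\widetilde W,\widetilde W)-2I(\widetilde X)+C(\k+|X_1|)\\
&\le C(\k+|D\varphi|).
\end{align*}
By \eqref{Fab}, the left side equals $q^{-1}F^{\a\b}\varphi_{\a\b}+O(|D\varphi|)$.
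\end{proof}

For the rest of this section we work in the setting of Section 2.2. Fix a point $(\t_0,s_0)$. Choose an orthonormal frame that is parallel along the geodesics from $\t_0$, such that $b$ is diagonal and $b_{11}=r$ at the point. We write $r_j,r_s,dr$ for the derivatives of $b_{11}$, and a dot for $\nabla_1$. Since $\nabla b$ is totally symmetric,
\begin{equation}\label{dot}
\dot b_{1j}=r_j,\qquad \dot y_1=r_s-w,\qquad \dot w=y_1 .
\end{equation}
Let $\t(\tau)$ be the geodesic in the direction $e_1$, and put
\[\Q=\frac{d^2}{d\tau^2}\Big|_{\tau=0}\Phi(b+\tau\dot b,\,y+\tau\dot y,\,w+\tau\dot w,\,\t(\tau),\,s_0),\qquad \Lambda=\Phi+\Phi^{ij}b_{ij}-\Phi^ww .\]

\begin{lemma}\label{lemb}
At the chosen point,
\begin{equation}\label{Lb}
L_0b_{11}=\Lambda+Tr-\Phi^1y_1+\Q .
\end{equation}
If $F$ is $O(n)$-invariant, then also
\begin{equation}\label{Lx}
L_0x=\Lambda\t-w\Phi^ie_i,\qquad L_0\t=-T\t .
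\end{equation}
\end{lemma}

\begin{proof}
Differentiating \eqref{Phi} twice along $\t(\tau)$ gives
\[\p_s^2b_{11}=\Phi+\Phi^{ij}\ddot b_{ij}+\Phi^i\ddot y_i+\Phi^w\ddot w+\Q .\]
On the sphere, with $b$ diagonal,
\[\ddot b_{ij}=(b_{11})_{ij}+b_{ij}-r\delta_{ij},\qquad \ddot y_i=(b_{11})_{is}-\delta_{1i}y_1,\qquad\ddot w=r_s-w .\]
This proves \eqref{Lb}. For \eqref{Lx} we use
\[x_s=w\t+y,\quad x_{is}=(\p_sb_{ik})e_k,\quad x_{ij}=(\nabla_kb_{ij})e_k-b_{ij}\t,\quad \t_{ij}=-\delta_{ij}\t,\]
together with $x_{ss}=h_{ss}\t+\nabla h_{ss}$. In the invariant case $\Phi$ does not depend on $\t$, so
\[\nabla_kh_{ss}=\Phi^{ij}\nabla_kb_{ij}+\Phi^i(\p_sb_{ik}-w\delta_{ik})+\Phi^wy_k .\qedhere\]
\end{proof}

The test function for Theorem \ref{th3} is a linear function of the center of curvature $z=x-r\t$.

\begin{proposition}\label{prop2}
Assume \eqref{ql} and \eqref{qlc}. Let $v\in\R^n$, and let $K\subset\Omega$ be a compact set on which $\la v,\t\ra<0$. There is a constant $C$ such that $L_0\varphi\ge-C|d\varphi|$ at each point of $K$ where $\la v,z\ra-\varphi$ has a local maximum and $|d\varphi|\le1$. Here $\varphi$ is any $C^2$ function.
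\end{proposition}

\begin{proof}
After rescaling $v$ and $\varphi$ by a bounded factor, we may assume $v=-\t_0+\sum v_ie_i$ at the point. Put $\eta=b^{-1}y$ and $\p_0=\p_s-\eta_j\nabla_j$. By \eqref{Phiq},
\[\Phi^i=2\eta_i,\qquad \la d\phi,d\phi\ra_L=(\p_0\phi)^2+\psi^2\sum_j\mu_j^2\phi_j^2 .\]
Set $Y=\psi'y_1$ and $Y_j=\psi\mu_j\dot b_{jj}$. For $j\ge2$ choose a smooth function $\omega_j$ such that, at the point,
\[\omega_j=0,\qquad\p_0\omega_j=0,\qquad\nabla\omega_j=v_je_1+\frac{Yb_j}{\psi r}\,e_j .\]
Let $e$ be the unit vector in the direction of $e_1+\sum_{j\ge2}\omega_je_j$, and define
\[\Theta=\la v,x\ra-b(e,e)\la v,\t\ra .\]
Near the point we have $\Theta\le\la v,z\ra$, with equality at the point. Thus $d\Theta=d\varphi$ and $L_0\varphi\ge L_0\Theta$ there.

At the point, $b(e,e)$ and $b_{11}$ have the same differential, and $L_0b(e,e)=L_0b_{11}+\mathcal R$ with
\begin{align*}
\mathcal R&=\sum_{j\ge2}\big[4\la d\omega_j,db_{1j}\ra_L-2(r-b_j)\la d\omega_j,d\omega_j\ra_L\big]\\
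&=\sum_{j\ge2}\Big[\psi^2\mu_1^2\big(4v_jr_j-2(r-b_j)v_j^2\big)+\frac{4YY_j}r-\frac{2(r-b_j)Y^2}{r^2}\Big].
\end{align*}
In $L_0\Theta$ the terms $\Lambda$ and $Tr$ cancel, by Lemma \ref{lemb}. What remains is
\begin{equation}\label{LT}
L_0\Theta=-\frac{2y_1^2}r+\Q+\mathcal R+2\la\eta,v\ra(\p_0r-w)-2\psi^2\sum_j\mu_j^2v_jr_j .
\end{equation}
To compute $\Q$, apply \eqref{quad} with $V=y$ and with $V=\psi e_j$:
\begin{align*}
\Q={}&2\sum_i\mu_i\Big(\dot y_i-\sum_j\dot b_{ij}\eta_j\Big)^2+2\sum_{i,j}\mu_i\big(Y\delta_{ij}-\psi\mu_j\dot b_{ij}\big)^2\\
&+\big(2\psi\psi''\tr b^{-1}+G_{ww}\big)y_1^2 .
\end{align*}
In the first sum keep only $i=1$. In the second keep the terms with $i=j$, $i=1$ or $j=1$. By \eqref{dot} and \eqref{qlc},
\begin{equation}\label{Qlow}
\begin{split}
\Q\ge{}&\frac2r(\p_0r-w)^2+\frac2r(Y-\psi\mu_1r_1)^2+\frac{2(n-1)}r\psi\psi''y_1^2\\
&+2\sum_{j\ge2}\big[\mu_j(Y-Y_j)^2+\psi^2\mu_1\mu_j(\mu_1+\mu_j)r_j^2\big].
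\end{split}
\end{equation}

Suppose first that $d\Theta=0$. Then $r_j=(r-b_j)v_j$ and $r_s=w-\la y,v\ra$. In particular,
\[r_1=0,\qquad\p_0r-w=-r\la\eta,v\ra .\]
So the first term of \eqref{Qlow} cancels the term $2\la\eta,v\ra(\p_0r-w)$ in \eqref{LT}. For $j\ge2$ we have $\mu_1\mu_jr_j=(\mu_j-\mu_1)v_j$, so the terms containing $v_j$ or $r_j$ add up to
\[2\psi^2v_jr_j\big[(\mu_j^2-\mu_1^2)+\mu_1^2-\mu_j^2\big]=0 .\]
The other terms with index $j\ge2$ are
\[2\mu_j(Y-Y_j)^2+\frac{4YY_j}r-\frac{2(r-b_j)Y^2}{r^2}=2\mu_j\Big(Y-Y_j-\frac{b_jY}r\Big)^2+\frac{2Y^2}r .\]
Altogether,
\[L_0\Theta\ge\frac{y_1^2}r\big[2(n-1)(\psi'^2+\psi\psi'')-2\big]=\frac{y_1^2}r\big[(n-1)(\psi^2)''-2\big]\ge0 .\]
If $d\Theta\ne0$, the formulas for $r_j$ and $r_s$ hold up to $O(|d\Theta|)$. All the coefficients above are bounded on $K$, so the same computation gives $L_0\Theta\ge-C|d\Theta|$.
\end{proof}

\section{Proof of Theorems}

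\noindent{\bf Proof of Theorem \ref{th1}.}
Call $\varphi$ a \emph{barrier} in an open set $U\subset\Omega$ if
\[D\varphi\neq0,\qquad F^{\a\b}\varphi_{\a\b}>C_0(|\varphi|+|D\varphi|)\qquad\text{in }U .\]
If a barrier satisfies $\varphi\le\k$ on $\p U$, then $\varphi\le\k$ in $U$. Indeed, at a negative minimum of $\k-\varphi$ we would have $\k<\varphi$, contradicting Proposition \ref{prop1}.

Since $F^{\a\b}u_\a u_\b\ge\lambda d_0^2$, for a large universal $A$ all positive multiples of $e^{Au}$, $e^{Au}-1$ and $e^{A(1-u)}-1$ are barriers. If $\k^0,\k^1>0$, the barrier $\min\{\k^0,\k^1e^{-A}\}e^{Au}$ gives \eqref{exp}. Otherwise \eqref{exp} is trivial.

Along segments in $\overline\Omega$, the function $\k$ has a universal Lipschitz constant $C_1$. This is the upper bound in \eqref{two}.

For the lower bound, note that $\ell\ge1/\sup|Du|$. So universal constants and powers of $\ell$ can be absorbed in $e^{C\ell}$. Fix a universal $\delta\le1$ such that $\Sigma=\Sigma^{1/2}$ has distance at least $4\delta$ from $\p\Omega$. Let $x_1\in\Sigma$ and $0<\sigma\le\delta$. For a large universal $\gamma$, the function $|x-x_1|^{-\gamma}-(3\delta)^{-\gamma}$ is a barrier in $\{\sigma<|x-x_1|<3\delta\}$. Hence
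\begin{equation}\label{chain}
\inf_{B_{2\delta}(x_1)}\k\ge(2^{-\gamma}-3^{-\gamma})(\sigma/\delta)^\gamma\inf_{B_\sigma(x_1)}\k .
\end{equation}
Now let $x_1$ be a point of $\Sigma$ farthest from a fixed point of $\Omega_1$. Then $\k(x_1)\ge1/\ell$, so $\k\ge1/(2\ell)$ on $B_\sigma(x_1)$ with $\sigma=\min\{\delta,1/(2C_1\ell)\}$.

The nearest point projection maps an enclosing sphere of radius $\ell$ onto $\Sigma$ and does not increase lengths. So any two points of $\Sigma$ are joined in $\Sigma$ by a curve of length at most $\pi\ell$. Apply \eqref{chain} at $x_1$, and then with $\sigma=\delta$ at most $1+\pi\ell/\delta$ times along such a curve. We get $\k\ge e^{-C\ell}$ on $\Sigma$.

Multiples of $e^{Au}-1$ in $\{u<\frac12\}$ and of $e^{A(1-u)}-1$ in $\{u>\frac12\}$ now give
\[\k\ge e^{-C\ell}\min\{u,1-u\}\qquad\text{in }\Omega .\]
Following the gradient lines of $u$ to the boundary, we see that $\min\{u,1-u\}\ge d_0|x-x^*|$. Finally,
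\[\k(x^*)+|x-x^*|\le\k(x)+(C_1+1)|x-x^*|\le e^{C\ell}\k(x).\]
\qed

\medskip
By Theorem \ref{th1}, $\k>0$ in $\Omega$, so Section 2.2 applies from now on.

\medskip
\noindent{\bf Proof of Theorem \ref{th2}.}
(a) We have $Lh=\Phi-\Phi^{ij}b_{ij}-\Phi^iy_i-\Phi^ww$. Together with \eqref{Lb}, this gives
\[L(b_{11}-h)=2\Phi^{ij}(b_{ij}-r\delta_{ij})+\sum_{i\ge2}\Phi^iy_i+\Q .\]
The first term is nonnegative, since $(\Phi^{ij})<0$ and $b\le rI$. The last is nonnegative, since $\Phi$ is convex and independent of $\t$. For the middle term, consider the orthogonal map that fixes $\t$ and $e_1$ and reverses $e_2,\dots,e_{n-1}$. It preserves $F$, $b$, $w$, $h_{ss}$ and $y_1$, and it changes the sign of $y_i$ for $i\ge2$. The reflected jet lies in $\Gamma_F$, and $\Gamma_F$ lies on one side of its tangent hyperplane at the original jet. Hence $\sum_{i\ge2}\Phi^iy_i\ge0$. Since $b_{11}\le r$ with equality at the point, we conclude that $L(r-h)\ge0$ in the viscosity sense.

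Replacing $u$ by $u(x/\tau)$ replaces $h$ by $\tau h$. Differentiating at $\tau=1$ shows that $Lh$ is a positive multiple of $-(2F^{\a\b}u_{\a\b}+F^{P_\a}u_\a)$. Differentiating \eqref{Phi} in $s$ shows that $Lw$ is a positive multiple of $F_u$. Let $\omega=h$ in the first case and $\omega=w$ in the second. Then $\omega>0$ and $L\omega\le0$.

Put $m=\max_{\overline\Omega}(r-h)/\omega$. At a minimum of $h$ on a level surface we have $r\ge h$, so $m\ge0$. Thus $r-h-m\omega$ is a nonpositive subsolution of $L$. If it vanishes at an interior point, it vanishes identically by the strong maximum principle. In that case, evaluating at a maximum of $h$ on a level surface gives $m=0$. Then $\nabla^2h\le0$, so $h$ is constant on each level surface. This proves (a).

\smallskip
(b) Here $C$ depends only on $n$ and $\lambda$. Let $N\ge1$, and suppose that $r/h^N$ attains its maximum at $x_0\in\Omega$. Comparing $x_0$ with a minimum point of $h$ on the same level surface, we get $r\ge h$ at $x_0$.

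Set $a(\t)=\G_M(D^2u(x_0),\t)$. Then $\G(M,\t)\le\tr(a(\t)M)$, with equality for $M=D^2u(x_0)$. Completing the square, write
\[\frac{a(\t)}{a(\t)(\t,\t)}=(\t+\sigma_0)\otimes(\t+\sigma_0)+\sum_{j=1}^{n-1}\sigma_j\otimes\sigma_j .\]
Here the $\sigma_k$ are tangent vector fields near $\t_0$ with $C^2$ norm at most $C$, and the last sum is at least $C^{-1}I$ on $\t^\perp$. By \eqref{hess},
\[\Phi\ge\sum_{k=0}^{n-1}b^{-1}(V_k,V_k)+\gamma w^3,\qquad V_0=w\sigma_0-y,\quad V_j=w\sigma_j,\quad\gamma=\frac{f}{a(\t)(\t,\t)},\]
with equality at the jet of $x_0$. So the first derivatives of $\Phi$, and a lower bound for $\Q$, can be computed from the right side. With $\eta_k=b^{-1}V_k$ we find
\[T=\sum_{k\ge0}|\eta_k|^2,\qquad\la dr,dr\ra_L=(r_s+\la\eta_0,\nabla r\ra)^2+\sum_{j\ge1}\la\eta_j,\nabla r\ra^2 .\]
It follows that $w|b^{-1}|+|b^{-1}y|\le C\sqrt T$, and hence $w+|y|\le Cr\sqrt T$. Therefore
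\[\Lambda-\Phi^1y_1\ge-CrT-2\gamma w^3,\qquad Lh=-2\gamma w^3 .\]

Now apply \eqref{quad} to each $V_k$ along the curve that defines $\Q$. We have $V_k''=2y_1\dot\sigma_k+w\ddot\sigma_k=O(r\sqrt T)$. By \eqref{dot}, up to $O(r\sqrt T)$ the first component of $U_0$ is $-(r_s+\la\eta_0,\nabla r\ra)$, and that of $U_j$ is $-\la\eta_j,\nabla r\ra$. Also $(\gamma w^3)''\ge-C\gamma w^3$, because $|\dot\gamma|+|\ddot\gamma|\le C\gamma$. Hence
\[\Q\ge r^{-1}\la dr,dr\ra_L-CrT-C\gamma w^3 .\]
Using \eqref{Lb} and $r\ge h$, we obtain at $x_0$
\[L_0\log b_{11}\ge-C\big(T+\gamma w^3/h\big),\qquad L_0\log h\le-\big(T+\gamma w^3/h\big).\]
For $N>C$ this gives $L_0(\log b_{11}-N\log h)>0$, which is impossible at a maximum. \qed

\medskip
\noindent{\bf Proof of Theorem \ref{th3}.}
If the first assertion fails, there is $v\in\R^n$ such that $\max_{\overline\Omega}\la v,z\ra$ exceeds the maximum of $\la v,\cdot\ra$ over $\p\Omega\cup z(\p\Omega)$. The maximum points of $\la v,z\ra$ then form a compact subset of $\Omega$. At these points $\la v,z\ra>\la v,x\ra$, that is, $\la v,\t\ra<0$. Choose a compact neighborhood $K$ of this set on which $\la v,\t\ra<0$.

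Fix $A$ large. For small $\varepsilon>0$, the function $\la v,z\ra+\varepsilon e^{As}$ attains its maximum in $K$. Proposition \ref{prop2} with $\varphi=-\varepsilon e^{As}$ gives $A^2-\Phi^wA\le CA$ there. This is false for large $A$, so the first assertion holds.

Let $R_i=1/\k^i$. By Blaschke's rolling theorem \cite[Section 3.2]{Sc}, for each $x'\in\p\Omega_0$ the ball of radius $R_0$ about $x'-R_0\nu(x')$ contains $\Omega_0$. In particular $\ell\le2R_0$. Fix $x\in\Omega$. Its distance to a point of $\p\Omega$ is at most $\ell$, and its distance to a point of $z(\p\Omega_1)$ is at most $\ell+R_1$. For $x'\in\p\Omega_0$, the point $z(x')$ lies between $x'$ and $x'-R_0\nu(x')$, so its distance to $x$ is at most $\max\{\ell,R_0\}$. By the first assertion and the convexity of the distance,
\[1/\k(x)=|z(x)-x|\le\max\{R_0,\ \ell+R_1\}\le2R_0+R_1 .\]
\qed

\medskip
\noindent{\bf Proof of Theorem \ref{th4}.}
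(a) Let $\Omega_0=B_{R_0}(0)$. For small $\delta>0$, let $\Omega_1$ be the spheroid centered at $(2\delta-R_0)e_n$ with semi-axes $\delta,\dots,\delta,\delta^2/R_1$. Its largest principal radius is $R_1$, and at its poles all the radii equal $R_1$.

The solution $u_k$ of $\Delta u=k^2u$ with the boundary values in \eqref{eq} is smooth, and it is quasiconcave by \cite{CS}. Its gradient does not vanish. Indeed, for $x_2\in\Omega_1$ the function $\la x-x_2,Du_k\ra$ is a subsolution of $\Delta-k^2$, and it is negative on $\p\Omega$ by Hopf's lemma.

Let $d=\operatorname{dist}(\cdot,\Omega_1)$. We need a case of Varadhan's formula \cite{V}:
\begin{equation}\label{var}
-k^{-1}\log u_k(x)\to d(x)\qquad(k\to\infty),\quad x\in\Omega .
\end{equation}
Here is a proof. Comparison with exponentials of linear functions gives $u_k\le e^{-kd}$. For the converse, take any $x_2\in\Omega_1$. Choose a thin cylinder $\{0<\zeta<l\}\times B'\subset\Omega_0$ that contains $x$ on its axis and whose base lies in $\Omega_1$ and is centered at $x_2$. Let $\phi$ be the first Dirichlet eigenfunction of the ball $B'$, with maximum $1$ and eigenvalue $\mu$. Put $k'=\sqrt{k^2+\mu}$. Comparison gives
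\[u_k\ge\phi\,\frac{\sinh k'(l-\zeta)}{\sinh k'l}\]
in the part of the cylinder that lies in $\Omega$. So $\liminf k^{-1}\log u_k(x)\ge-|x-x_2|$, and \eqref{var} follows.

Suppose $1/\k^c\le R$ for all $k$ and $c$. Let $x_1=(R_0-\delta)e_n$ and $t=d(x_1)$, so that $t>2R_0-4\delta$. By symmetry $\nu(x_1)=e_n$. By Blaschke's theorem, the set $\{u_k\ge u_k(x_1)\}$ lies in the closed ball of radius $R$ about $x_1-Re_n$. By \eqref{var}, this ball contains $\{d<t\}\cap\Omega$. The surface $\{d=t\}$ has principal radii $R_1+t$ at $x_1$. Hence $R\ge R_1+t>2R_0+R_1-4\delta$, which proves (a).

\smallskip
(b) Let $\phi$ be the polar angle on $\Sp$. For small $\delta>0$, let $\Sigma$ be the spheroid with support function $h_0=(1+\delta\sin^2\phi)^{1/2}$. Its principal radii are $(1+\delta)/h_0^3$ and $(1+\delta)/h_0$. Both are largest exactly at the poles, and these maxima are nondegenerate.

We build the ring from Cauchy data on $\Sigma$; a construction of this type was used for another purpose in \cite{Q}. By the Cauchy--Kovalevskaya theorem, there is a harmonic function $s$ near $\Sigma$ with $s=0$ and $\p_\nu s=1/(1+\cos^2\phi)$ on $\Sigma$. It has the symmetries of $\Sigma$. For small $|s|$ its level surfaces have positive curvature, and their support function $h(\phi,s)$ satisfies $h_s(\phi,0)=1+\cos^2\phi$.

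The radii $h_{\phi\phi}+h$ and $h_\phi\cot\phi+h$ are smooth and even in $\phi$ near the poles, and they agree at the poles. By nondegeneracy, for small $|s|$ the largest radius on the level surface is still
\[R(s)=(h_{\phi\phi}+h)(0,s).\]
The Cauchy data give $R'(0)=0$. By \eqref{Phiq}, $h_{ss}=w^2\tr b^{-1}+b^{-1}(y,y)$. At $s=0$ and $\delta=0$, the right side equals $4(n-1)-4(n-2)\phi^2+O(\phi^4)$. Therefore
\[R''(0)=4(3-n)+O(\delta)<0\]
for $n\ge4$ and small $\delta$. Thus $R(\pm s_0)<R(0)$ for small $s_0>0$. The ring $\{|s|<s_0\}$ with $u=\frac12-\frac{s}{2s_0}$ has the required property. \qed

\end{document}
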